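# A short proof of the Schauder estimate for nonlocal equations with a local Neumann condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a symmetric stable operator of order $2s$, and let $v$ solve $Lv=f$ in a $C^{k+1,\gamma}$ domain with $\partial_\nu(v/d^{s-1})=g$ on the boundary. Ros-Oton and Weidner proved that $v/d^{s-1}$ is $C^{k,\gamma}$ up to the boundary. We give a short proof that uses no prior boundary regularity theory, no Harnack inequality and no existence theorem. It needs less smoothness of the kernel and covers the previously excluded case $\gamma=s$.

## 1. Introduction

### The theorem

Fix $s,\gamma\in(0,1)$ and an integer $k\ge1$, and put $\beta=k+\gamma$. Let
$$Lv(x)=\mathrm{p.v.}\int_{\mathbb R^n}(v(x)-v(y))K(x-y)\,\mathrm dy,$$
where $K$ is even and homogeneous of degree $-n-2s$, with $0<\lambda\le K\le\Lambda$ on $\mathbb S^{n-1}$. Write $\|v\|_{L^1_{2s}(O)}=\int_O|v|(1+|x|)^{-n-2s}\,\mathrm dx$.

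Let $\Omega$ be a $C^{k+1,\gamma}$ domain with inner normal $\nu$. As in [RW], $d$ is a regularized distance:
$$d\in C^{\beta+1}(\overline\Omega)\cap C^\infty(\Omega),\qquad d\asymp\operatorname{dist}(\cdot,\partial\Omega),\qquad |D^id|\le C_i\,d^{\beta+1-i}\quad(i\ge k+2).\tag{1.1}$$
We set $d^{s-1}=0$ outside $\Omega$. Define
$$\|f\|_{\mathcal X(O)}=\begin{cases}\|d^{s-\gamma}f\|_{L^\infty(O)}&\text{if }\beta\le2s,\\ \|f\|_{C^{\beta-2s}(O)}&\text{if }\beta>2s.\end{cases}$$

Viscosity solutions are also defined as in [RW].

* $Lv=f$ means that $L\phi(x)\ge f(x)$ whenever $\phi\in L^1_{2s}$ is $C^2$ near $x$, $\phi\le v$ and $\phi(x)=v(x)$, and that the same holds for $-v$ and $-f$.
* $\partial_\nu u\le g$ means that $\partial_\nu\phi(x)\le g(x)$ whenever $\phi\in C^2$ and $u-\phi$ has a local minimum, relative to $\overline\Omega$, at $x\in\partial\Omega$. We write $\partial_\nu u=g$ if also $\partial_\nu(-u)\le-g$.

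**Theorem 1.** *Let $K\in C^{2k+1,1}(\mathbb S^{n-1})$, let $f\in\mathcal X(\Omega\cap B_2)$ be continuous, and let $g\in C^{\beta-1}(\partial\Omega\cap B_2)$. Let $v\in L^1_{2s}(\mathbb R^n)$, with $u=v/d^{s-1}\in C(\overline\Omega)$, be a viscosity solution of*
$$Lv=f\ \text{ in }\Omega\cap B_2,\qquad v=0\ \text{ in }B_2\setminus\Omega,\qquad\partial_\nu u=g\ \text{ on }\partial\Omega\cap B_2.$$
*Then $u\in C^{k,\gamma}_{\rm loc}(\overline\Omega\cap B_2)$ and*
$$\|u\|_{C^{k,\gamma}(\overline\Omega\cap B_1)}\le C\Big(\|u\|_{L^\infty(\Omega\cap B_2)}+\|v\|_{L^1_{2s}(\mathbb R^n\setminus B_2)}+\|f\|_{\mathcal X(\Omega\cap B_2)}+\|g\|_{C^{\beta-1}(\partial\Omega\cap B_2)}\Big),$$
*where $C$ depends only on $n,s,\lambda,\Lambda,k,\gamma$, the pair $(\Omega,d)$, and $\|K\|_{C^{2k+1,1}(\mathbb S^{n-1})}$.*

### Previous results

Grubb [G1, G2] introduced this problem and treated smooth domains and kernels by pseudodifferential methods. Ros-Oton and Weidner [RW, Theorem 1.2] proved Theorem 1 for $\gamma\ne s$ and $K\in C^{2k+2\gamma+3}(\mathbb S^{n-1})$. To my knowledge, theirs is the only previous proof.

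Their proof is a blow-up argument, and its compactness comes from a Hölder estimate for $u$ up to the boundary. That estimate rests on maximum principles for unbounded solutions, a Hopf lemma, a boundary weak Harnack inequality and a growth lemma. It also uses existence and boundary Schauder theory for the Dirichlet problem, the latter from [RS2, AR]. Later, Barrios, Ros-Oton and Weidner [BRW] treated weak solutions of related problems. They also use a boundary Hölder estimate, proved by De Giorgi iteration.

### What is new

We also argue by blow-up, with three simplifications.

1. **The boundary Hölder estimate is not needed.** We use only interior compactness and pass the Neumann condition to the upper and lower semicontinuous limits. Our Liouville theorem applies to such limits. Uniform convergence up to the boundary follows at the end. This removes the whole chain of results listed above (Sections 3, 4 and 7 of [RW]).
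2. **The function $L(d^{s-1}P)$, for $P$ a polynomial, is estimated directly**, by Taylor expansion about the tangent half-space. In [RW] the estimate is deduced from a technical theorem of [AR].
3. **One blow-up treats interior and boundary points together.** The limit then has bounded differences of order $k+1$. This reduces the Liouville theorem to touching arguments and Abel's integral equation. We need neither an extension problem nor interior Schauder estimates.

The case $\gamma=s$ is also new; in [RW] the estimate was expected to fail there. Their auxiliary result $L(d^{s-1})\in C^{k-1+\gamma-s}$ has an integer exponent in that case. We use only a weighted bound on derivatives of order $k+1$, for which $\gamma=s$ is not special.

Several ideas are borrowed. Proving Schauder estimates by blow-up goes back to Simon [Sim]; see [RS1, AR, RW] for nonlocal versions. The semicontinuous limits are those of Barles and Perthame [BP]. The use of $d^{1+\sigma}$ to push contact points to the boundary is from [RW, §2.5]. Inequality (3.2) is a form of Silvestre's point estimate [Sil]. Definition (2.1) is a dual form of the "equations up to a polynomial" of [DSV]. Step 2 of Proposition 6 is a real-variable Wiener–Hopf factorization; compare [G1, GR].

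### Results used without proof

We use four standard facts.

* **(F1)** $L(x\cdot e)_+^s=0$ in $\{x\cdot e>0\}$ for every $e\neq0$ [FR, Lemma 2.6.2].
* **(F2)** If $v\in L^1_{2s}$ and $f$ are continuous in an open set, then $Lv=f$ holds there in the viscosity sense if and only if it holds in distributions [FR, Lemma 3.4.13].
* **(F3)** Such solutions in $B_1$ satisfy $\|v\|_{C^\theta(B_{1/2})}\le C(\|v\|_{L^\infty(B_1)}+\|v\|_{L^1_{2s}}+\|f\|_{L^\infty(B_1)})$, with $\theta>0$ and $C$ depending only on $n,s,\lambda,\Lambda$ [FR, Theorem 2.4.3].
* **(F4)** Let $u$ be bounded and $R<R'$. Suppose that on each set $\Omega\cap B_r(z)$, with $z\in\overline\Omega\cap B_{R'}$, the function $u$ is uniformly within $Ar^\beta$ of a polynomial of degree at most $k$. Then $\|u\|_{C^{k,\gamma}(\overline\Omega\cap B_R)}\le C(A+\|u\|_\infty)$ [C].

The cited versions of (F2) and (F3) assume a pointwise growth bound on $v$. The versions above follow by cutting $v$ off outside a ball.

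## 2. The weighted operator

Write $x=(x',t)$, $H=\{t>0\}$ and $B_R^+=B_R\cap H$. Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, with any fixed norm $\|\cdot\|$. Fix $\sigma$ with $0<2\sigma<\min(\gamma,s)$, and put
$$\mathcal Mw=L(d^{s-1}w).$$
Whenever we give a pointwise bound on $\mathcal Mw$ in an open set, both $w$ and $\mathcal Mw$ are continuous there. By (F2), we may therefore add equations and also use touching test functions.

We have $|D^iK(x)|\le C|x|^{-n-2s-i}$ for $i\le2k+2$. Hence $|L\partial^\alpha\zeta|\le C(1+|x|)^{-n-2s-|\alpha|}$ for $\zeta\in C_c^\infty$ and $|\alpha|\le 2k+2$. For any $V$ integrable against this weight, we define the distribution $\partial^\alpha LV$ by
$$\langle\partial^\alpha LV,\zeta\rangle=(-1)^{|\alpha|}\int V\,L\partial^\alpha\zeta .\tag{2.1}$$

**Lemma 2.** *If $|\alpha|\le2k+1$ and $P\in\mathcal P_{|\alpha|+1}$, then $\partial^\alpha L(t_+^{s-1}P)=0$ in $H$.*

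*Proof.* Let $\zeta\in C_c^\infty(H)$ and $0\le l\le|\alpha|+1$. For $e\in\mathbb R^n$ near $e_n$,
$$\int(x\cdot e)_+^{s-1+l}\,L\partial^\alpha\zeta=0.$$
Indeed, move $l-1$ derivatives from $\zeta$ to the power, or one derivative the other way if $l=0$. The exponent becomes $s$, and (F1) applies.

Now differentiate $l$ times in $e$ at $e_n$. This is allowed because the $e$-derivatives of the power, up to order $l$, are homogeneous in $x$ of degree $s-1+l$ and depend continuously on $e$ in $L^1(\mathbb S^{n-1})$. We get $\int t_+^{s-1}x^\kappa L\partial^\alpha\zeta=0$ for all $|\kappa|=l$. ∎

We will use the following form of Taylor's formula twice. Suppose that $|D^{k+1}F|\le d^{\gamma-s-2}$ on a segment $[x,y]$ in a fixed bounded set, and that $d(x+\tau(y-x))\ge c(d(x)+\tau)$ for $0\le\tau\le1$. Then the Taylor polynomial $q\in\mathcal P_k$ of $F$ at $y$ satisfies
$$|F(x)-q(x)|\le C\int_0^1\tau^k(d(x)+\tau)^{\gamma-s-2}\,\mathrm d\tau\le C\,d(x)^{2\sigma-s}.\tag{2.2}$$

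In the next two lemmas, constants depend on $(\Omega,d)$ only through local $C^{k+1,\gamma}$ bounds for $\partial\Omega$ and the local bounds in (1.1). So they are uniform under blow-up at the boundary, and the lemmas also apply to $(H,t)$.

**Lemma 3.** *Let $B\Subset B'$ be concentric balls and $P\in\mathcal P_{k+1}$. Then $F=\mathcal M(P1_{B'})$ satisfies*
$$|D^{k+1}F|\le C\|P\|\,d^{\gamma-s-2}\quad\text{and}\quad|F|\le C\|P\|\,d^{2\sigma-s}\qquad\text{in }\Omega\cap B.$$

*Proof.* Let $\|P\|=1$ and $V=d^{s-1}P1_{B'}$. Away from $\partial\Omega$ and $\partial B'$, the derivatives of $F$ up to order $k+1$ are bounded. So the second estimate follows from the first (on a slightly larger ball), by (2.2) along normal segments.

It remains to prove the first estimate at a point $x_0$ at small distance $r$ from $\partial\Omega$. Choose coordinates with $x_0=re_n$ and $\Omega=\{t>\psi(x')\}$ near $0$, where $\psi\in C^{\beta+1}$ and $|\psi|\le C|x'|^2$.

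*Step 1: expansion of $V$ as a distribution.* Near $0$ we have $V(x',t+\psi(x'))=t_+^{s-1}\eta(x)$ with $\eta\in C^\beta$. This is because
$$d(x',t+\psi)/t=\int_0^1\partial_nd(x',\tau t+\psi)\,\mathrm d\tau$$
is $C^\beta$ and bounded away from zero. Expanding $\eta$ and $\psi$ at $0$, we find $Q_j\in\mathcal P_{k+j}$ with $\eta\psi^j/j!=Q_j+O(|x|^{\beta+j})$ for $0\le j\le k$. Put
$$T=\sum_{j=0}^k(-\partial_n)^j(t_+^{s-1}Q_j),\qquad Y=V-T.$$
If $\varphi\in C^{k,1}$ is supported in $B_\rho$ and $|D^i\varphi|\le\rho^{-i}$ for $i\le k+1$, then
$$|\langle Y,\varphi\rangle|\le C\rho^{n+s-1+\beta}.\tag{2.3}$$
For small $\rho$, this follows by writing $\int V\varphi=\int t_+^{s-1}\eta(x)\,\varphi(x',t+\psi)\,\mathrm dx$ and inserting
$$\varphi(x',t+\psi)=\sum_{j=0}^k\frac{\psi^j}{j!}\partial_n^j\varphi(x)+O(\rho^{k+1}).$$
For the remaining $\rho$, both $V$ and $T$ satisfy (2.3) separately.

*Step 2: the expansion near $x_0$.* Let $p\in\mathcal P_{k+1}$ be the Taylor polynomial of $d$ at $0$. By (1.1),
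$$d(\rho x)/\rho=p(\rho x)/\rho+O(\rho^\beta)\quad\text{in }C^{k+3}(B_{1/2}(e_n)).$$
Here $p(\rho x)/\rho$ is a polynomial in $(\rho,x)$, bounded away from zero on this ball for small $\rho$. Hence $\rho^{1-s}V(\rho x)$ equals a polynomial in $\rho$ of degree at most $k$, plus $O(\rho^\beta)$ in the same norm.

On the other hand, $\rho^{1-s}T(\rho x)$ is a finite sum of terms $\rho^lT_l(x)$ with integers $l\le k$. By (2.3), the two finite sums differ by $O(\rho^\beta)$ in distributions on the ball. Since $\beta>k$, they are equal. Taking $\rho=r$ gives
$$|D^iY|\le Cr^{s-1+\beta-i}\quad\text{in }B_{r/2}(x_0),\qquad i\le k+3.\tag{2.4}$$

*Step 3: summation.* Let $|\alpha|=k+1$. By Lemma 2, $\langle T,L\partial^\alpha\zeta\rangle=0$ for $\zeta\in C_c^\infty(H)$. So for such $\zeta$ we may replace $V$ by $Y$ in (2.1). Insert a dyadic partition of unity $1=\chi+\sum_{i\ge0}\chi_i$, with $\chi$ supported in $B_{r/2}(x_0)$ and $\chi_i$ supported in $\{2^{i-2}r\le|y-x_0|<2^ir\}$. For $x\in B_{r/8}(x_0)$ this gives
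$$\partial^\alpha F(x)=L\partial^\alpha(\chi Y)(x)-\sum_{i\ge0}\big\langle Y,\chi_i\,(\partial^\alpha K)(x-\cdot)\big\rangle .$$
By (2.4), the first term is $O(r^{s-1+\beta-(k+1)-2s})=O(r^{\gamma-s-2})$. By (2.3) and the bounds on $2k+2$ derivatives of $K$, the $i$-th term of the series is $O((2^ir)^{\gamma-s-2})$. Summing proves the claim. ∎

**Lemma 4.** *Let $A,\delta>0$ and $x_0\in\Omega\cap B_A$. Suppose that $|w|\le A1_{B_A}$, that $|\mathcal Mw|\le Ad^{2\sigma-s}$ near $x_0$, and that $\|\phi\|_{C^2(B_\delta(x_0))}\le A$. If $w-\phi-d^{1+\sigma}$ attains its minimum over $\Omega\cap B_\delta(x_0)$ at $x_0$, then $d(x_0)\ge c(A,\delta)>0$.*

*Proof.* Assume that $r=d(x_0)$ is small. By convexity,
$$G:=d^{1+\sigma}-r^{1+\sigma}-(1+\sigma)r^\sigma(d-r)\ge0.$$
Moreover, $G\ge cr^{1+\sigma}$ and $d\le Cr$ on a ball of radius $r$ contained in $\Omega\cap B_{Cr}(x_0)$.

Since $\phi$ and $d$ are $C^2$, there is $Q\in\mathcal P_2$ with $\|Q\|\le C$ such that $w\ge Q+G$ in $\Omega\cap B_\delta(x_0)$, with equality at $x_0$. Test the equation with the function equal to $Q+G$ in $B_\delta(x_0)$ and to $w$ elsewhere. By Lemma 3,
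$$-Ar^{2\sigma-s}\le\mathcal M(Q1_{B_\delta(x_0)})(x_0)-\int_{B_\delta(x_0)}G\,d^{s-1}K(x_0-y)\,\mathrm dy+C\le Cr^{2\sigma-s}-cr^{\sigma-s}.$$
Thus $r^\sigma\ge c$. ∎

We use Lemma 4 together with two observations. First, suppose that $w-\phi$ has a local minimum in $\overline H$ at $x_0\in\partial H$, and put
$$\phi_\varepsilon=\phi-\varepsilon t-|x-x_0|^2.\tag{2.5}$$
Then $w-\phi_\varepsilon-(at)^{1+\sigma}$ has a strict local minimum at $x_0$ for all $a,\varepsilon>0$. Second, a local minimum of $w-\phi-d^{1+\sigma}$ at a boundary point is also a local minimum of $w-\phi$.

## 3. A Liouville theorem for semicontinuous solutions

In this section $\Omega=H$, $d=t$ and $\mathrm d\mu=t_+^{s-1}\mathrm dx$. By Lemma 2, $\mathcal M$ annihilates affine functions. Let $\phi$ be smooth on $\overline H$ with bounded first and second derivatives. Subtracting its tangent plane at $x$ and using $\mu(B_\rho(x))\le C\rho^{n+s-1}$, we get
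$$|\mathcal M\phi(x)|\le C\int\min(|x-y|,|x-y|^2)\,K(x-y)\,\mathrm d\mu(y)\le C.\tag{3.1}$$

Next, suppose that $U$ attains its minimum $m$ over $B_2^+$ at $x_0\in B_1^+$, and that $U$ and $\mathcal MU$ are continuous near $x_0$. Test with the function equal to $m$ in a small ball around $x_0$ and to $U$ elsewhere. Shrinking the ball gives $\int(U-m)K(x_0-\cdot)\,\mathrm d\mu\le-\mathcal MU(x_0)$. Hence
$$\int_{B_1^+}(U-m)\,\mathrm d\mu\le C|\mathcal MU(x_0)|+C\int_{H\setminus B_2}(U-m)_-\,|y|^{-n-2s}\,\mathrm d\mu .\tag{3.2}$$

Let $\mathcal Z$ be the vector space of all $w\in C(H)$ with $|w|\le C(1+|x|)^\beta$ and $D^{k+1}\mathcal Mw=0$ in $H$, in the sense of (2.1). It contains $\mathcal P_k$ by Lemma 2, and it is invariant under translations by $h\in\partial H$. For $w\in\mathcal Z$,
$$\mathcal M(w1_{B_2})\ \text{ is continuous and bounded in }B_1^+,\tag{3.3}$$
because its derivatives of order $k+1$ are the bounded functions $\int_{H\setminus B_2}w(y)D^{k+1}K(\cdot-y)\,\mathrm d\mu(y)$.

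For $g\in C(\partial H)$, let $\mathcal S(g)$ be the set of locally bounded, lower semicontinuous functions $w$ on $\overline H$ with $w|_H\in\mathcal Z$ and $\partial_nw\le g$. Fix a smooth radial function $\xi$ with $|\xi|\le1$, $\xi=-1$ near $0$, and $\xi=1$ outside $B_1$.

**Lemma 5.**

(a) *If $w\in\mathcal S(g)$ and $x_0\in\partial H$, then $w(x_0)=\liminf_{H\ni x\to x_0}w(x)$.*

(b) *$\mathcal S(g_1)+\mathcal S(g_2)\subset\mathcal S(g_1+g_2)$.*

*Proof.* (a) Otherwise $w\ge w(x_0)+\varepsilon$ in $H\cap\overline B_\delta(x_0)$ for some $\varepsilon,\delta>0$. Take $b$ larger than $|g|$ on $\partial H\cap\overline B_\delta(x_0)$, and shrink $\delta$ so that $b\delta<\varepsilon$. For large $A$, the minimum of $w-bt+A|x-x_0|^2$ over $\overline H\cap\overline B_\delta(x_0)$ is attained on $\partial H\cap B_\delta(x_0)$. At that point $b\le g$, a contradiction.

(b) For $x_0\in\partial H$, define an averaged normal derivative
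$$\mathcal Dw(x_0)=\limsup_{r\to0^+}\frac{\int_{B_1^+}\big(w(x_0+rx)-w(x_0)\big)\,\mathrm d\mu}{r\int_{B_1^+}t\,\mathrm d\mu}.$$
It is subadditive. By symmetry in $x'$, it equals $\partial_nw(x_0)$ when $w\in C^1$.

*Claim. If $w\in\mathcal S(g)$ and a $C^2$ function touches $w|_{\partial H}$ from below at $x_0$, then $\mathcal Dw(x_0)\le g(x_0)$.*

Let $x_0=0$. Choose $Q=w(0)+b\cdot x'-A|x|^2$ so that $W=(w-Q)1_{B_2}$ is nonnegative on $\partial H$ and outside $B_{1/2}$. By (3.1) and (3.3), $\mathcal MW$ is bounded in $B_1^+$. Also
$$\mathcal M\min(t,1)=-\mathcal M(t-1)_+\ge c>0\quad\text{in }B_{1/2}^+.$$
So for large $C$, the function $W+C\min(t,1)$ cannot attain a global minimum in $B_{1/2}^+$, and it is therefore nonnegative. Thus $W\ge-Ct$.

Put $a=\liminf_{H\ni x\to0}W/t$. Testing the boundary condition with $Q+a't$, for $a'<a$, gives $a\le g(0)$. The functions $W_r=W(r\,\cdot)/r-at$ satisfy
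$$|\mathcal MW_r|\le Cr^s\ \text{ in }B_1^+,\qquad (W_r)_-\le Ct,\qquad (W_r)_-/t\to0\ \text{ uniformly on bounded sets}.$$
Fix $\varepsilon>0$ and let $U=W_r+\varepsilon t\xi$. For small $r$, $U\ge0$ on $\partial H$ and on $\overline{B_2^+}\setminus B_1$. By the definition of $a$, $U$ takes negative values near $0$. So $U$ attains a negative minimum over $B_2^+$ at a point of $B_1^+$. By (3.1) and (3.2),
$$\int_{B_1^+}W_r\,\mathrm d\mu\le C(\varepsilon+r^s)+C\int_{H\setminus B_2}(W_r)_-|y|^{-n-2s}\,\mathrm d\mu .$$
The last integral tends to $0$ by dominated convergence. Letting $r\to0$ and then $\varepsilon\to0$ gives $\mathcal Dw(0)\le a\le g(0)$. This proves the claim.

Now let $w_i\in\mathcal S(g_i)$, and let $w_1+w_2-\phi$ have a local minimum at a boundary point, say $0$. Take $\phi_\varepsilon$ from (2.5) and a small $\delta>0$. Let $(x_j,h_j)$ minimize
$$w_1(x)+w_2(x+h)+j|h|^2-\phi_\varepsilon(x)-t^{1+\sigma}$$
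over $x\in\overline H\cap\overline B_\delta$ and $h\in\partial H\cap\overline B_\delta$. Then $h_j\to0$. By lower semicontinuity and strictness of the minimum, also $x_j\to0$.

By (3.3), Lemma 4 applies to $w_11_{B_2}+(w_21_{B_2})(\cdot+h_j)$. It shows that $x_j\in\partial H$ for large $j$. Varying $x$ in $\partial H$ with $x+h$ fixed shows that the claim applies to $w_1$ at $x_j$. Varying $h$ alone shows that it applies to $w_2$ at $x_j+h_j$. Since $w_1+w_2(\cdot+h_j)-\phi_\varepsilon$ has a local minimum at $x_j$,
$$\partial_n\phi_\varepsilon(x_j)\le\mathcal Dw_1(x_j)+\mathcal Dw_2(x_j+h_j)\le g_1(x_j)+g_2(x_j+h_j).$$
Let $j\to\infty$ and then $\varepsilon\to0$. ∎

Write $\Delta_hw=w(\cdot+h)-w$.

**Proposition 6.**

(a) *Let $p\in\mathcal P_k$, $\underline w\in\mathcal S(p)$ and $-\overline w\in\mathcal S(-p)$, with $\underline w=\overline w=w$ in $H$. Suppose that $\Delta_h^{k+1}w$ is bounded in $H$ for each $h\in\partial H$. Then $w\in\mathcal P_k$, and $\underline w=\overline w=w$ on $\overline H$.*

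(b) *Let $w\in C(\mathbb R^n)$ satisfy $|w|\le C(1+|x|)^\beta$ and $D^{k+1}Lw=0$. Suppose that $\Delta_h^{k+1}w$ is bounded for each $h\in\mathbb R^n$. Then $w\in\mathcal P_k$.*

*Proof.* (a) *Step 1: $w$ is a polynomial in $x'$.* Fix $h\in\partial H$ and let $W=\Delta_h^{k+2}w$. This is a bounded element of $\mathcal Z$, so $\mathcal MW$ is a polynomial $q$ in $H$. For $\zeta\in C_c^\infty(H)$,
$$\int q(Rx)\zeta\,\mathrm dx=R^{-1-s}\int W(Rx)\,L\zeta\,\mathrm d\mu\to0\qquad(R\to\infty).\tag{3.4}$$
Hence $\mathcal MW=0$. Since $W$ is a sum of translates of $\pm w$, Lemma 5(b) extends it to an element of $\mathcal S(\Delta_h^{k+2}p)=\mathcal S(0)$. By Lemma 5(a), $W\ge m:=\inf_HW$ on $\overline H$.

Fix $\varepsilon>0$ and consider
$$U=W(R\,\cdot)-m+\varepsilon(1+\xi+e^{-t})\ge0.$$
We have $U>2\varepsilon$ outside $B_1$, and $\inf U<2\varepsilon$ for large $R$. So $U$ attains its global minimum in $\overline H\cap B_1$. It cannot do so on $\partial H$, where the boundary condition would give $\varepsilon\le0$. By (3.1) and (3.2),
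$$\int_{B_1^+}(W(Rx)-m)\,\mathrm d\mu\le C\varepsilon .$$
But $W$ is $\Delta_h$ of a bounded function, and $\mu$ is invariant under translation by $h/R$. Hence $\int_{B_1^+}W(Rx)\,\mathrm d\mu\to0$ as $R\to\infty$. It follows that $m\ge0$.

The same argument applies to $-w$, so $\Delta_h^{k+2}w=0$ for all $h\in\partial H$. By mollification in $x'$, $w$ is a polynomial in $x'$. The growth bound gives
$$w=\sum_{|\alpha|\le k}(x')^\alpha a_\alpha(t),\qquad|a_\alpha(t)|\le C(1+t)^{\beta-|\alpha|}.$$

*Step 2: every $a\in\mathcal Z$ that depends only on $t$ is a polynomial.* Let $V=t_+^{s-1}a$, and let $L_1$ be the operator on $\mathbb R$ with kernel $\int K(x',t)\,\mathrm dx'=c|t|^{-1-2s}$. Integrating (2.1) in $x'$ gives
$$\int_{\mathbb R}V\,L_1\zeta^{(k+1)}=0\qquad\text{for }\zeta\in C_c^\infty(0,\infty).\tag{3.5}$$
This identity also holds for $\zeta=t_+^s*\varphi'$ with $\varphi\in C_c^\infty(0,\infty)$. Indeed, this $\zeta$ is supported in $(0,\infty)$ and satisfies $|\zeta^{(i)}|\le C_it^{s-1-i}$. By scaling, its dyadic piece $\zeta_R$ at $t\asymp R$ satisfies $\int|V||L_1\zeta_R^{(k+1)}|\le CR^{\gamma-2}$, which is summable.

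By (F1) and homogeneity, $L_1t_+^s=-c\,|t|^{-s}1_{\{t<0\}}$ in distributions on $\mathbb R$, with $c>0$. There is no term supported at $0$, because no such nonzero distribution is homogeneous of degree $-s$. So (3.5) becomes
$$\int(t_+^{-s}*V)\,\varphi^{(k+2)}=0 .$$
Thus $t_+^{-s}*V$ is a polynomial on $(0,\infty)$. Convolve it with $t_+^{s-1}$, and use $t_+^{s-1}*t_+^{-s}=c1_{\{t>0\}}$ and $t_+^{s-1}*t_+^i=c_it_+^{s+i}$. We find that $\int_0^tV$ is $t^s$ times a polynomial. Hence $a$ is a polynomial.

*Step 3: conclusion.* Take $\alpha$ of maximal length with $a_\alpha\not\equiv0$. Then
$$\alpha!\,a_\alpha=\Delta_{e_1}^{\alpha_1}\cdots\Delta_{e_{n-1}}^{\alpha_{n-1}}w\in\mathcal Z.$$
By Step 2 and the growth bound, $(x')^\alpha a_\alpha\in\mathcal P_k\subset\mathcal Z$. Subtracting this term and repeating, we get $w\in\mathcal P_k$. Lemma 5(a) then gives $\underline w=\overline w=w$ on $\partial H$.

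(b) The bounded function $W=\Delta_h^{k+1}w$ satisfies $LW=0$, by the scaling argument (3.4). Applying (F3) to $W(R\,\cdot)$ and letting $R\to\infty$ shows that $W$ is constant. So $\Delta_h^{k+2}w=0$ for all $h$, and $w$ is a polynomial. Its degree is at most $k$ by the growth bound. ∎

## 4. Proof of Theorem 1

Fix $R_0\in(1,2)$. Replacing $v$ by $v1_{B_2}$ changes $f$ in $B_{R_0}$ by a function with $C^{k+1}$ norm at most $C\|v\|_{L^1_{2s}(\mathbb R^n\setminus B_2)}$. So we may assume that $v=d^{s-1}u$ and
$$|u|\le1_{B_2},\qquad\|f\|_{\mathcal X(\Omega\cap B_{R_0})}\le1,\qquad\|g\|_{C^{\beta-1}(\partial\Omega\cap B_2)}\le1.$$
Let
$$E(z,r)=\min_{P\in\mathcal P_k}\|u-P\|_{L^\infty(\Omega\cap B_r(z))}\le1.$$
Since $R_0<2$ is arbitrary, by (F4) it suffices to prove
$$(R_0-|z|)^\beta\,r^{-\beta}E(z,r)\le C\qquad\text{for }z\in\overline\Omega\cap B_{R_0},\ r>0.\tag{4.1}$$

**Step 1: choice of the blow-up.** Suppose that (4.1) fails. Then there are normalized solutions $u_j$, with kernels $K_j$ obeying common bounds, and numbers $\varepsilon_j>0$, such that the supremum of the left side of (4.1) over all $z$ and all $r\ge\varepsilon_j$ tends to infinity. Each supremum is finite. Choose $(z,r)$ attaining at least half of it, and put $N=r^{-\beta}E(z,r)$. We omit the index $j$ from unscaled objects, and we pass to subsequences freely.

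Then $N\to\infty$ and $(R_0-|z|)/r\to\infty$. By the choice of $(z,r)$,
$$E(y,\rho)\le CN\rho^\beta\qquad\text{for }\rho\ge r,\ y\in\overline\Omega,\ |y-z|\le\tfrac12(R_0-|z|).\tag{4.2}$$
Let $P_\rho$ attain $E(z,\rho)$, and let $P=P_r$. For $r\le\rho\le8$, the set $\Omega\cap B_\rho(z)$ contains a ball of radius $c\rho$. So (4.2) gives $|D^i(P_{2\rho}-P_\rho)(z)|\le CN\rho^{\beta-i}$ for $i\le k$. Summing, for $\rho=2^lr\le8$ we get
$$|D^i(P_\rho-P)(z)|\le CN\rho^{\beta-i},\qquad|u-P|\le CN\rho^\beta\ \text{ in }\Omega\cap B_\rho(z).$$
Also $|D^iP_\rho(z)|\le C\rho^{-i}$, because $|u|\le1$. Since $r\le N^{-1/\beta}$, we may take $\rho\asymp N^{-1/\beta}$. This gives
$$\|P\|\le CN^{k/\beta}=o(N).$$

Put $\Omega_j=(\Omega-z)/r$, $\ell=d(z)+r$ and
$$w_j(x)=\frac{\big((u-P)1_{B_2}\big)(z+rx)}{Nr^\beta},\qquad d_j(x)=\frac{d(z+rx)}\ell,\qquad\mathcal M_jw=L_j(d_j^{s-1}w).$$
Then
$$|w_j|\le C(1+|x|)^\beta,\qquad\min_{Q\in\mathcal P_k}\|w_j-Q\|_{L^\infty(\Omega_j\cap B_1)}=1.\tag{4.3}$$
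For $0<b<1$ and $\rho\le4$ we have $\int_{\Omega\cap B_\rho(z)}d^{-b}\le C\rho^n(d(z)+\rho)^{-b}$. Taking $b>1-s$ shows that the functions $d_j^{s-1}w_j$ are locally uniformly integrable. Taking $b=1-s$ gives
$$\int_{|x|>R}d_j^{s-1}|w_j|\,|x|^{-n-2s-k-1}\,\mathrm dx\le CR^{\gamma-1-2s}\qquad(R\ge1).\tag{4.4}$$

We may assume that $K_j\to K$ in $C^{2k+1}(\mathbb S^{n-1})$, where $K$ obeys the same bounds. There are two cases.

* *Interior case:* $d(z)/r\to\infty$. Then $\Omega_j\to\Omega_\infty=\mathbb R^n$, and $d_j\to1$ locally uniformly.
* *Boundary case:* $d(z)/r$ is bounded. After a fixed rigid motion, $\Omega_j\to\Omega_\infty=H$, and $d_j-at\to0$ in $C^1$ on bounded parts of $\overline\Omega_j$, for some $a>0$. The motion replaces $B_1$ in (4.3) by another fixed ball.

**Step 2: the equation.** Fix $R\ge1$. For large $j$ we have $\mathcal M_jw_j=f_j-F_j$ in $\Omega_j\cap B_{3R}$, where
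$$f_j=\frac{\ell^{1-s}r^{2s-\beta}}N\,f(z+r\,\cdot),\qquad F_j=\frac{\ell^{1-s}r^{2s-\beta}}N\,\mathcal M(P1_{B_2})(z+r\,\cdot).$$
If $\beta>2s$, then $f_j$ is within $C_R/N$ of an element of $\mathcal P_k$, by Taylor's formula. If $\beta\le2s$, then $k=1$ and $|f_j|\le N^{-1}(r/\ell)^{2s-\beta}d_j^{\gamma-s}$. By Lemma 3,
$$|D^{k+1}F_j|\le C\,\frac{\|P\|}N\,(r/\ell)^{2s+1-\gamma}\,d_j^{\gamma-s-2}=o(1)\,d_j^{\gamma-s-2}.$$
Applying (2.2) with $y=2Re_n$, we find $q_j\in\mathcal P_k$ such that
$$|\mathcal M_jw_j-q_j|\le o(1)\,d_j^{2\sigma-s}\quad\text{in }\Omega_j\cap B_R.\tag{4.5}$$

By (4.4), cutting $w_j$ off outside $B_{2R}$ changes $\mathcal M_jw_j$ by a function whose derivatives of order $k+1$ are uniformly bounded in $B_R$. So $\mathcal M_j(w_j1_{B_{2R}})$ equals an element of $\mathcal P_k$ plus $O(d_j^{2\sigma-s})$ in $\Omega_j\cap B_R$. These polynomials are bounded, as we see by pairing with fixed test functions supported in $\Omega_\infty\cap B_R$. Therefore
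$$|\mathcal M_j(w_j1_{B_{2R}})|\le C_R\,d_j^{2\sigma-s}\quad\text{in }\Omega_j\cap B_R.\tag{4.6}$$

By (4.6) and (F3), $w_j\to w$ locally uniformly in the open set $\Omega_\infty$, and $|w|\le C(1+|x|)^\beta$. By (4.2), we have $|\Delta_h^{k+1}w|\le C(1+|h|)^\beta$ wherever this difference is defined.

Pair (4.5) with $\partial^\alpha\zeta$, where $|\alpha|=k+1$ and $\zeta\in C_c^\infty(\Omega_\infty)$. Uniform integrability and (4.4) let us pass to the limit. We obtain $D^{k+1}Lw=0$ in the interior case, and $w\in\mathcal Z$ in the boundary case.

In the interior case, Proposition 6(b) gives $w\in\mathcal P_k$, which contradicts (4.3). It remains to treat the boundary case.

**Step 3: the boundary condition.** On bounded parts of $\partial\Omega_j$ we have $\partial_\nu w_j=g_j$ for large $j$, where
$$g_j=N^{-1}r^{1-\beta}(g-\partial_\nu P)(z+r\,\cdot).$$
The $C^{\beta-1}$ norm of $g-\partial_\nu P$ is $o(N)$. Write the boundary as a graph over $x'$ and apply Taylor's formula. This gives $g_j(x)=p_j(x')+o(1)$ uniformly on bounded sets, with $p_j\in\mathcal P_{k-1}$.

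For $x\in\overline H$, define
$$\underline w(x)=\liminf_{j\to\infty,\ \overline\Omega_j\ni y\to x}w_j(y),\qquad\overline w(x)=\limsup_{j\to\infty,\ \overline\Omega_j\ni y\to x}w_j(y).$$
Both equal $w$ in $H$. The functions $\underline w$ and $-\overline w$ are locally bounded and lower semicontinuous.

Suppose first that $p_j\to p$. Let $\underline w-\phi$ have a local minimum at $x_0\in\partial H$. With $\phi_\varepsilon$ as in (2.5), the function $\underline w-\phi_\varepsilon-(at)^{1+\sigma}$ has a strict minimum at $x_0$ over some $\overline H\cap\overline B_\delta(x_0)$. So, along a subsequence, the minimum points $x_j$ of $w_j-\phi_\varepsilon-d_j^{1+\sigma}$ over $\overline\Omega_j\cap\overline B_\delta(x_0)$ converge to $x_0$. By (4.6) and Lemma 4, $x_j\in\partial\Omega_j$ for large $j$. Hence $\partial_\nu\phi_\varepsilon(x_j)\le g_j(x_j)$. Letting $j\to\infty$ and then $\varepsilon\to0$ gives $\partial_n\phi(x_0)\le p(x_0')$. The same argument applies to $-w_j$, so
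$$\underline w\in\mathcal S(p),\qquad-\overline w\in\mathcal S(-p).\tag{4.7}$$

If instead $\|p_j\|\to\infty$, apply this argument to $w_j/\|p_j\|$, which tends to $0$ uniformly on bounded sets. It shows that the zero function has Neumann data $\lim p_j/\|p_j\|\ne0$, which is absurd. So we may assume that $p_j\to p$, and (4.7) holds.

**Step 4: conclusion.** By Proposition 6(a), $w\in\mathcal P_k$ and $\underline w=\overline w=w$ on $\overline H$. The equality of the two limits means that
$$\|w_j-w\|_{L^\infty(\Omega_j\cap B_R)}\to0\qquad\text{for every }R.$$
This contradicts (4.3). Hence (4.1) holds, and Theorem 1 is proved. ∎

## References

[AR] N. Abatangelo, X. Ros-Oton, *Obstacle problems for integro-differential operators: higher regularity of free boundaries*, Adv. Math. 360 (2020), 106931.

[BP] G. Barles, B. Perthame, *Discontinuous solutions of deterministic optimal stopping time problems*, RAIRO Modél. Math. Anal. Numér. 21 (1987), 557–579.

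[BRW] B. Barrios, X. Ros-Oton, M. Weidner, *Higher regularity in nonlocal free boundary problems*, arXiv:2507.20581.

[C] S. Campanato, *Proprietà di una famiglia di spazi funzionali*, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 137–160.

[DSV] S. Dipierro, O. Savin, E. Valdinoci, *Definition of fractional Laplacian for functions with polynomial growth*, Rev. Mat. Iberoam. 35 (2019), 1079–1122.

[FR] X. Fernández-Real, X. Ros-Oton, *Integro-Differential Elliptic Equations*, Progress in Mathematics 350, Birkhäuser, 2024; arXiv:2411.12455.

[G1] G. Grubb, *Local and nonlocal boundary conditions for μ-transmission and fractional elliptic pseudodifferential operators*, Anal. PDE 7 (2014), 1649–1682.

[G2] G. Grubb, *Green's formula and a Dirichlet-to-Neumann operator for fractional-order pseudodifferential operators*, Comm. Partial Differential Equations 43 (2018), 750–789.

[GR] F. Grube, X. Ros-Oton, *Boundary regularity for general elliptic operators of order $2s$*, arXiv:2605.18711.

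[RS1] X. Ros-Oton, J. Serra, *Boundary regularity for fully nonlinear integro-differential equations*, Duke Math. J. 165 (2016), 2079–2154.

[RS2] X. Ros-Oton, J. Serra, *Boundary regularity estimates for nonlocal elliptic equations in $C^1$ and $C^{1,\alpha}$ domains*, Ann. Mat. Pura Appl. 196 (2017), 1637–1668.

[RW] X. Ros-Oton, M. Weidner, *Regularity for nonlocal equations with local Neumann boundary conditions*, Anal. PDE 19 (2026), 353–411. Numbering follows arXiv:2403.17723.

[Sil] L. Silvestre, *Hölder estimates for solutions of integro-differential equations like the fractional Laplace*, Indiana Univ. Math. J. 55 (2006), 1155–1174.

[Sim] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.
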